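\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\vi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\begin{center}
{\Large The Zero Mode of Light-Front $\phi^4_{1+1}$-Theory\\[2mm]
without Truncation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the zero-mode constraint of light-front $\phi^4$-theory in 1+1
dimensions without truncating the number of modes or particles. If the zero
mode is eliminated classically and the reduced Hamiltonian is Weyl ordered,
the solution is explicit at every coupling, and the usual tadpole subtraction
makes it finite. The vacuum expectation value of the field is then a smooth
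function of mass and source, so the mean-field transition of the truncated
treatments is absent. Instead, the zero mode renormalises the mass by a finite
amount. We determine this amount exactly and show that it keeps the effective
coupling $\la/\mu^2$ below $20.43$ for all bare parameters. For the operator
ordering of the earlier literature we derive the same renormalisation formula
to all orders of perturbation theory. There the squared mass is shifted by
$\zeta(3)\la^3/(384\pi^3m^4)+O(\la^4)$ in infinite volume. This disproves the
conjecture that the perturbative zero mode is only a finite-size effect.
\end{abstract}

\section{Introduction}

Among the forms of relativistic dynamics introduced by Dirac \cite{Dir49}, the
light-front (LF) form is distinguished by the positivity of the kinematical
momentum $P^+$. In a periodic box, the setting of discretised light-cone
quantisation \cite{PB85}, the Fock vacuum is the only state with $P^+=0$ and is
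therefore an eigenstate at any coupling. In 1976 Maskawa and Yamawaki
\cite{MY76} found the price of this simplification. The constant part of a
scalar field, its zero mode (ZM), has no dynamics of its own. It is tied to all
other modes by a non-linear constraint.

In the early nineties this constraint was proposed as the origin of
spontaneous symmetry breaking in $\phi^4_{1+1}$-theory
\cite{HKS92,Rob93,BPS93}. Heinzl, Stern, Werner and Zellermann \cite{HSWZ}
solved it with a one-body Fock ansatz and, equivalently, in a Tamm-Dancoff
approximation (TDA). They obtained a vacuum expectation value (VEV) above
$\la_c\simeq40m^2$, with critical exponent $1/2$. They left open what happens
beyond their truncation, and they pointed out that a transition in a finite
box is puzzling. They also conjectured, from a second-order calculation, that
in perturbation theory the ZM has no effect in infinite volume.

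Pinsky, van de Sande and Hiller \cite{PSH95} expected the same of perturbation
theory. Their non-perturbative numerical solutions, however, gave a value of
$m^2/\la_c$ that grows logarithmically with the cutoff, and they found no
satisfactory way to renormalise it. Later work has treated the ZM as a
correction that vanishes with increasing resolution \cite{CH09}. In 2022 the
constraint was still described as unsolved \cite{Var22}. The most recent
computation \cite{JSV26} includes the ZM to second order, as a means of
accelerating convergence. It finds that the mass gap closes at
$\la/m^2=23.10\pm0.25$, compared with $23.53\pm0.26$ without the ZM.

In this paper we dispense with the truncation of the constraint. We quantise
the reduced phase space with Weyl's ordering, which was examined at second
order in \cite{PSH95}, and carry this out for all couplings and infinitely many
modes. The result is finite, its VEV is smooth, and its continuum limit is
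governed by the vacuum energy, the constant which is usually discarded. The
last statement also holds, to all orders, for the ordering of \cite{HSWZ},
where it contradicts the conjecture quoted above. The formula we find has the
same form as Burkardt's relation between the LF and equal-time masses
\cite{Bur93}. The new point is that the constrained ZM generates such a shift
by itself.

Section 2 defines the two orderings and formulates the result. We derive it to
all orders for the traditional ordering in Section 3, and exactly for Weyl
ordering in Section 4. Its consequences for the spectrum are proved in
Section 5.

\section{The Constraint and its Two Orderings}

We take $x^\pm=(x^0\pm x^1)/\sqrt2$ and the Lagrangian density
\begin{equation}
{\cal L}=\partial_+\phi\,\partial_-\phi-\frac{m^2}{2}\phi^2
-\frac{\la}{4!}\phi^4+j\phi ,
\end{equation}
with $\la>0$ and a constant source $j$. The field is periodic on
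$-L\le x^-\le L$. We put $\sigma=\pi x^-/L$ and denote averages over $\sigma$
by a bar. Then $\phi=\om+\vi$, where $\om=\av\phi$ is the ZM and
\begin{equation}
\vi(\sigma)=\sum_{n=1}^{\Lambda}\frac{1}{\sqrt{4\pi n}}
\left(a_ne^{-in\sigma}+a_n^\dagger e^{in\sigma}\right),\qquad
T=\sum_{n=1}^\Lambda\frac1{4\pi n}.
\end{equation}
Here $T$ is the tadpole. The cutoff $\Lambda$ is always removed first. Let
$H=P^-/2L$, and let $\eps=\bra0|H|0\ket$ be the vacuum energy density. In the
sector $P^+=\pi K/L$ the mass operator is
\begin{equation}
M^2=4\pi K(H-\eps).
\label{MASS}
\end{equation}
The infinite-volume, or continuum, limit is $K\to\infty$. Throughout, $C$
denotes constants that do not depend on $K$ or on any momentum.

Our only counterterms are those of \cite{HSWZ,PSH95}. They replace $\phi^2$ by
$\phi^2-T$ and $\phi^4$ by $\phi^4-6T\phi^2+3T^2$. For a classical
configuration $u$ of the non-zero modes define
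\begin{equation}
q_2=\av{u^2}-T,\qquad q_3=\av{u^3},\qquad q_4=\av{u^4}-6T\,\av{u^2}+3T^2 .
\end{equation}
The classical Hamiltonian is $\frac{m^2}{2}q_2+\frac{\la}{4!}q_4+F$, where
\begin{equation}
F=\frac a2\,\om^2+\frac{\la}{4!}\,\om^4+b\,\om,\qquad
a=m^2+\frac\la2q_2,\qquad b=\frac{\la}{6}q_3-j .
\label{F}
\end{equation}
No time derivative of $\om$ occurs in the action, so $\om$ obeys
\begin{equation}
a\,\om+\frac\la6\,\om^3+b=0 .
\label{CON}
\end{equation}
There are two natural ways to pass to the quantum theory.

\emph{Ordering S} is the one used in \cite{HKS92,BPS93,HSWZ,PSH95}. Each
monomial in $\om$ and $\vi$ is symmetrised as though $\om$ were an elementary
operator. Afterwards one solves the resulting operator equation.

\emph{Ordering W} follows the reduction method of Faddeev and Jackiw
\cite{FJ88}. One first eliminates $\om$, choosing the root of (\ref{CON}) with
the lowest energy. The reduced Hamiltonian is then Weyl ordered in the true
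canonical variables $a_n,a_n^\dagger$.

In both cases $H$ commutes with $P^+$. Its normal-ordered expansion thus
consists of $\eps$ and of terms
\begin{equation}
O=\sum_{p>0}\ \sum_{k\in\Delta_r(p)}\ \sum_{l\in\Delta_{r'}(p)}w(k,l)
\prod_{i=1}^r\frac{a^\dagger_{k_i}}{\sqrt{k_i}}
\prod_{i=1}^{r'}\frac{a_{l_i}}{\sqrt{l_i}},\qquad r,r'\ge1,
\label{KER}
\end{equation}
where $\Delta_r(p)$ is the set of $r$-tuples of positive integers with sum $p$.
We call the $r+r'$ Fock operators legs. The local operators
$V_i=\av{\no{\vi^i}}$ have constant kernels $w$. For a set $S$ of legs, let
$p_S$ be the momentum created minus the momentum annihilated by these legs. We
call an operator a \emph{remainder} if it has no constant term and its kernels
obey
\begin{equation}
|w|\le C_{r,r'}\sum_S(1+|p_S|)^{-1/3},
\label{REM}
\end{equation}
with $S$ running over the non-empty proper subsets of the legs.

In the next two sections we shall show that
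\begin{equation}
H=\eps+H_0+R,\qquad
H_0=\frac{\mu^2}{2}V_2+\frac{\la v}{3!}V_3+\frac{\la}{4!}V_4 ,
\label{MAIN}
\end{equation}
where $R$ is a remainder and
\begin{equation}
\mu^2=m^2+\la\,\frac{\partial\eps}{\partial m^2},\qquad
v=-\frac{\partial\eps}{\partial j}.
\label{COUP}
\end{equation}
The operator $H_0$ is the familiar Hamiltonian without ZM, but with new
couplings. Section 5 shows in what sense $R$ disappears as $K\to\infty$.

\section{Perturbative Solution to All Orders}

In this section we use ordering S with $m^2>0$. Let braces denote the sum over
all distinct orderings of a monomial. The constraint and the Hamiltonian are
\begin{equation}
\Big(m^2-\frac\la2T\Big)\om+\frac{\la}{3!}
\Big(\om^3+\av{\vi^3}+\av{\{\om\vi^2\}}\Big)=j ,
\label{SCON}
\end{equation}
\begin{equation}
H=\frac{m^2}2V_2+\frac\la{4!}V_4+\frac12\Big(m^2-\frac\la2T\Big)\om^2-j\om
+\frac\la{4!}\Big(\om^4+\av{\{\om\vi^3\}}+\av{\{\om^2\vi^2\}}\Big).
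\label{SHAM}
\end{equation}
Iterating (\ref{SCON}) gives a unique formal series $\om=j/m^2+O(\la)$. At
order $\la^\ell$, the $\om$-dependent part of $H$ is a finite sum of ordered
products of fields, averaged over at most $\ell$ angles $\sigma_i$. We call
these angles vertices. Each carries two or three fields.

We normal-order the products with Wick's theorem. The contraction is
\begin{equation}
W(\sigma)=\bra0|\vi(\sigma)\vi(0)|0\ket=\sum_{n>0}\frac{e^{-in\sigma}}{4\pi n}.
\end{equation}
A contraction within one vertex gives $T$, whatever stands between the two
fields. At a two-field vertex it is cancelled by the counterterm, since
$\{\om\vi^2\}$ has three terms and $\{\om^2\vi^2\}$ has six. At a three-field
vertex it leaves a single field, whose average vanishes. Thus all tadpoles
drop out, as was observed in \cite{PSH95}. What is left are averages of
expressions
\begin{equation}
G(\sigma_1,\sigma_2,\ldots)\ \no{\textstyle\prod_i\vi(\sigma_i)^{r_i}},
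\label{GRAPH}
\end{equation}
where $G$ is a product of factors $W(\sigma_i-\sigma_{i'})$ with $i\ne i'$.

The series for $W$ converges in every $L^q$ with $q<\infty$, by the
Hausdorff-Young inequality. Hence $G$ converges in $L^1$ as
$\Lambda\to\infty$. The kernel of (\ref{GRAPH}) is a constant times the Fourier
coefficient $\hat G(p_1,p_2,\ldots)$, where $p_i$ is the net momentum of the
legs at vertex $i$. Parseval's identity gives
$\|W(\cdot+\delta)-W\|_2\le C|\delta|^{1/2}$. By H\"older's inequality, shifting
$\sigma_i$ by $\delta$ then changes $G$ by at most $C|\delta|^{1/2}$ in $L^1$.
For $p_i\ne0$ the shift $\delta=\pi/p_i$ reverses the sign of $\hat G$, so that
\begin{equation}
|\hat G|\le C(1+|p_i|)^{-1/2}\qquad\text{for each }i .
\end{equation}
Consequently, every term with legs on two or more vertices is a remainder.

Suppose now that all legs sit on one vertex. As $G$ is translation invariant,
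the term equals the full average of $G$ times some $V_i$. We have $V_1=0$. If
two legs sit on a three-field vertex, $G$ depends on that angle through a
single factor $W$, and its average vanishes. Only two cases survive: a
two-field vertex or a three-field vertex is left entirely uncontracted, and all
other fields are contracted.

These contributions can be summed. In (\ref{SCON}) and (\ref{SHAM}), add to
every two-field vertex $\tau$ times the same expression with its two fields
deleted. The derivative of the vacuum energy at $\tau=0$ is precisely the sum
of graphs multiplying $V_2$. On the other hand, the modification adds
$\la\tau\om/2$ to the constraint and $\la\tau\om^2/4$ to $H$. This is the shift
$m^2\to m^2+\la\tau/2$ in the $\om$-dependent terms, which are the only ones
contributing to $\eps$. The ZM therefore adds
$(\la/2)\,\partial\eps/\partial m^2$ to the coefficient of $V_2$. For the
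three-field vertices the same device amounts to $j\to j-\la\tau/6$, so the
coefficient of $V_3$ is $-(\la/6)\,\partial\eps/\partial j$. This proves
(\ref{MAIN}) and (\ref{COUP}) to all orders.

Let us evaluate the leading term at $j=0$, where $v=0$ by symmetry. We have
$\om=-\la V_3/6m^2+O(\la^2)$. In (\ref{SHAM}) the term $m^2\om^2/2$ cancels
against the two orderings in which $\om$ stands outside $\vi^3$. The
second-order Hamiltonian is thus
\begin{equation}
-\frac{\la^2}{144m^2}\ \av{\vi V_3\vi^2+\vi^2V_3\vi},
\end{equation}
in agreement with \cite{HSWZ}. Each of its two terms has six complete
contractions. Using $\sum_{k,l>0}1/[kl(k+l)]=2\zeta(3)$, we get
\begin{equation}
\eps=-\frac{\la^2}{144m^2}\cdot\frac{12\cdot2\zeta(3)}{(4\pi)^3}+O(\la^3)
=-\frac{\zeta(3)\,\la^2}{384\pi^3m^2}+O(\la^3).
\end{equation}
The same constant appears in Eq.~(3.12) of \cite{PSH95}, where it is then
dropped. According to (\ref{COUP}) it implies
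\begin{equation}
\mu^2=m^2+\frac{\zeta(3)}{384\pi^3}\,\frac{\la^3}{m^4}+O(\la^4).
\label{SHIFTS}
\end{equation}

The mechanism is simple. A particle of momentum $n$ raises $q_2$ by
$1/2\pi n$, and hence the mass parameter $a$ of the ZM by $\la/4\pi n$. The
vacuum energy responds by $(\la/4\pi n)\,\partial\eps/\partial m^2$. This has
the same dependence on $n$ as the free energy $m^2/4\pi n$ of the particle. The
effect cannot be seen at second order. It also escapes any counting in which
all momenta are of order $K$, because $\eps$ comes from the lowest modes.

\section{Exact Solution}

We now turn to ordering W. The mass $m^2$ may have either sign, and $\la>0$ is
arbitrary.

\subsection{Removal of the Cutoff}

For $b\ne0$ the cubic (\ref{CON}) has exactly one root with $b\,\om<0$. It is
the absolute minimum of $F$, as a comparison of $\om$ with $-\om$ shows. We
denote this root by $\om(q_2,q_3)$ and the minimal value of $F$ by
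$U(q_2,q_3)$. Both are polynomially bounded. The function $U$ is locally
Lipschitz, and for $b\neq0$
\begin{equation}
\frac{\partial U}{\partial q_2}=\frac\la4\om^2,\quad
\frac{\partial U}{\partial q_3}=\frac\la6\om,\quad
\frac{\partial U}{\partial m^2}=\frac12\om^2,\quad
\frac{\partial U}{\partial j}=-\om .
\label{ENV}
\end{equation}
By definition, $H$ is the operator with Weyl symbol
$\frac{m^2}{2}q_2+\frac\la{4!}q_4+U$, and the ZM is the operator with symbol
$\om$. Commutators with $a_n$ and $a_n^\dagger$ act on Weyl symbols as
derivatives. Therefore all modes of the Weyl-ordered field equation hold,
including the constraint.

The Wigner function of the Fock vacuum is the law of the real Gaussian field
\begin{equation}
X(\sigma)=\sum_{n\ne0}X_ne^{-in\sigma},\qquad \E|X_n|^2=\frac1{8\pi|n|}.
\end{equation}
Its covariance is ${\rm Re}\,W$, and with the cutoff its variance is $T$. An
operator with Weyl symbol $f$ has expectation value $\E f(X+u)$ in the coherent
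state with mean field $u$. Its Fock matrix elements are of the form
$\E[f(X)P(X)]$, with $P$ a polynomial in finitely many modes.

We use the standard fact that all $L^q$ norms with $q<\infty$ are equivalent on
Gaussian polynomials of bounded degree, including their $L^2$ limits
\cite{Jan97}. The variables $Q_i=q_i(X)$ are the averaged Wick powers of $X$.
Their variances are $i!\,\av{({\rm Re}\,W)^i}<\infty$, and they converge in
$L^2$, hence in all $L^q$, as $\Lambda\to\infty$. It follows that every matrix
element of $H$ has a finite limit. The same is true of the ZM, since we are
about to show that $b\ne0$ almost surely.

The limiting $H$ commutes with $P^+$, because the law of $X$ is translation
invariant. It is thus a hermitian matrix in each of the finite-dimensional
sectors of fixed $K$. The Fock vacuum is an eigenstate, with
\begin{equation}
\eps=\E\,U(Q_2,Q_3),\qquad \bra0|\phi|0\ket=\E\,\om(Q_2,Q_3).
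\label{EXACT}
\end{equation}
No non-perturbative renormalisation has been needed.

\subsection{The Distribution of $Q_2$ and $Q_3$}

The function $\om$ jumps at $b=0$ if $a<0$. To see that this leaves no trace in
(\ref{EXACT}), consider a Gaussian polynomial $P$ of degree at most $\nu$ and
the weighted density
\begin{equation}
\rho_P(q_2,q_3)=\E\big[P\,\delta(q_2-Q_2)\,\delta(q_3-Q_3)\big].
\end{equation}
We claim that $\rho_P$ is a Schwartz function, each of whose seminorms is
bounded by $C\|P\|_2$. Statements of this type are familiar from Malliavin
calculus. Here a direct proof is available.

Fix an integer $d$. For $i=1,\ldots,d+\nu$ let $n_i=5^i$ and
$e_i=\cos(n_i\sigma)/\sqrt{4\pi n_i}$. Write $X=\sum_ix_ie_i+Y$, where the $x_i$
are standard normal variables independent of $Y$. No $n_i$ is the sum of two
members of this sequence, so the average of any product of three $e_i$
vanishes. Hence $sQ_2+tQ_3$ is at most quadratic in $x$. Its quadratic part has
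the matrix
\begin{equation}
A_{ik}=\frac{s\,\delta_{ik}}{8\pi n_i}+tB_{ik},\qquad
B_{ik}=3\,\av{e_ie_kY}.
\end{equation}
The diagonal entry $B_{ii}$ is a non-zero multiple of ${\rm Re}\,X_{2n_i}$. The
off-diagonal entries involve only the modes $|n_i\pm n_k|$ with $i\ne k$, none
of which is twice a power of 5. So the $B_{ii}$ are non-degenerate Gaussians,
independent of each other and of the remaining entries.

Expand $P$ in Hermite polynomials of $x$, with coefficients depending on $Y$.
Each of the finitely many terms is independent of at least $d$ of the $x_i$.
We integrate over these, and let $A$ now denote the corresponding $d\times d$
submatrix. Whatever the linear terms are, the Gaussian integral has modulus at
most $\det(1+4A^2)^{-1/4}$. The Cauchy-Schwarz inequality gives, for each term,
the bound
\begin{equation}
\|P\|_2\,\Big(\E\min\{1,|\det2A|^{-1/2}\}\Big)^{1/2}.
\label{DET}
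\end{equation}
The determinant is an affine function of the last diagonal entry, with the
preceding principal minor as its slope. A non-degenerate Gaussian $\xi$
satisfies $\sup_c\E|t\xi+c|^{-1/2}\le C|t|^{-1/2}$. Integrating over the
diagonal entries in turn, we obtain $\E|\det A|^{-1/2}\le C|t|^{-d/2}$. This
is the estimate we use for $t^2>|s|$. For $t^2\le|s|$, the norm of $tB$ is less
than half of $\min_i|s|/8\pi n_i$, except with probability $Ce^{-|s|/C}$.
Outside that event $|\det A|\ge|s|^d/C$. Together these bounds yield
\begin{equation}
\big|\E\big[Pe^{i(sQ_2+tQ_3)}\big]\big|\le C\|P\|_2\,(1+|s|+|t|)^{-d/8}.
\end{equation}
Here $d$ is arbitrary. Derivatives in $s$ and $t$ only multiply $P$ by powers
of $Q_2$ and $Q_3$, which raises $\nu$ and changes $\|P\|_2$ by a bounded
factor. The Fourier transform of $\rho_P$ is therefore a Schwartz function with
the required bounds, and the claim follows.

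A first consequence concerns symmetry breaking. By (\ref{F}), $m^2$ and $j$
enter $U$ only as shifts of its two arguments. If $U_0$ denotes $U$ at
$m^2=j=0$, then
\begin{equation}
\eps=\int dq_2\,dq_3\ U_0(q_2,q_3)\,
\rho_1\Big(q_2-\frac{2m^2}\la,\ q_3+\frac{6j}\la\Big).
\end{equation}
Thus $\eps$ is infinitely differentiable in $m^2$ and $j$. The VEV equals
$-\partial\eps/\partial j$ by (\ref{ENV}), and it is odd in $j$ because $X$ and
$-X$ have the same law. We conclude that
\begin{equation}
\lim_{j\to0}\bra0|\phi|0\ket=0\qquad\text{for all }\la>0\text{ and all }m^2,
\label{NOSSB}
\end{equation}
and that the susceptibility is finite everywhere.

\subsection{The Effective Couplings}

The kernels of $H$ are the Taylor coefficients of its coherent-state
expectation value. The polynomial part of the symbol contributes
$\frac{m^2}2\av{u^2}+\frac\la{4!}\av{u^4}$. The rest contributes
$\E\,U(Q_2+\delta_2,Q_3+\delta_3)$, where
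\begin{equation}
\delta_2=2\,\av{Xu}+\av{u^2},\qquad
\delta_3=3\,\av{\no{X^2}\,u}+3\,\av{Xu^2}+\av{u^3}.
\end{equation}
For smooth $U$, the coefficient of a given monomial in the modes of $u$ is a
finite sum of multiples of
\begin{equation}
\E\big[P\,\partial_2^\alpha\partial_3^\beta U\big]
=(-1)^{\alpha+\beta}\int dq_2\,dq_3\ U\,\partial_2^\alpha\partial_3^\beta\rho_P,
\qquad \partial_i=\partial/\partial q_i .
\label{TAY}
\end{equation}
The Taylor coefficients have the form $\E[U\times\text{polynomial}]$, so they
are continuous under mollification of $U$. So is the right-hand side of
(\ref{TAY}). The latter therefore applies to our $U$ as well, and it is bounded
by $C\|P\|_2$.

Each term corresponds to a division of the legs into $\alpha+\beta$ blocks $S$,
one for each factor $\delta_2$ or $\delta_3$. The polynomial $P$ is a product
over the blocks. A block of momentum $p$ supplies a factor $X_p$,
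$(\no{X^2})_p$ or $\delta_{p,0}$, where $X_0=0$. Now
\begin{equation}
\E\big|(\no{X^2})_p\big|^2=\frac{2}{(8\pi)^2}\sum_{k\ne0,p}\frac1{|k||p-k|}
\le C\,\frac{\ln(2+|p|)}{1+|p|}.
\end{equation}
All three factors thus have $L^q$ norms at most $C(1+|p|)^{-1/3}$, and
$\|P\|_2\le C\prod_S(1+|p_S|)^{-1/3}$. Every term with two or more blocks is a
remainder.

For a single block, translation invariance forces $p=0$. This excludes a single
leg, and it removes $\av{Xu^2}$. There remain $\av{u^2}\,\E\,\partial_2U$ and
$\av{u^3}\,\E\,\partial_3U$. With (\ref{ENV}) we arrive at (\ref{MAIN}) and
(\ref{COUP}), this time at all couplings and in the explicit form
\begin{equation}
\mu^2=m^2+\frac\la2\,\E\,\om^2,\qquad v=\E\,\om=\bra0|\phi|0\ket .
\label{MUW}
\end{equation}

Let us expand this for $j=0$, $m^2>0$ and small $\la$. The inequality $U\le0$
implies
\begin{equation}
|\om|\le C\big(|q_2|^{1/2}+|q_3|^{1/3}\big),\qquad
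|U|\le C\la\big(q_2^2+|q_3|^{4/3}\big).
\label{SMALL}
\end{equation}
The event $|Q_2|>m^2/\la$ is less probable than any power of $\la$. Outside it
$a\ge m^2/2$, and (\ref{CON}) gives $\om=-\la Q_3/6m^2+O(\la^2)$ in $L^2$. Since
$\E Q_3^2=6\,\av{({\rm Re}\,W)^3}=9\zeta(3)/64\pi^3$, we find
\begin{equation}
\mu^2=m^2+\frac{\zeta(3)}{512\pi^3}\,\frac{\la^3}{m^4}+O(\la^4).
\label{SHIFTW}
\end{equation}
The ratio $3/4$ to the shift in (\ref{SHIFTS}) matches that of the second-order
constants in Eqs.~(3.16) and (3.12) of \cite{PSH95}.

At strong coupling we can use the exact law of $Q_2$. We have
$4\pi Q_2=\sum_n(\xi_n-1)/n$, where the $\xi_n=8\pi n|X_n|^2$ are independent
exponential variables of mean one. The sum $\sum_{n\le\Lambda}\xi_n/n$ is
distributed like the maximum of $\Lambda$ such variables. Hence
\begin{equation}
{\rm Prob}(4\pi Q_2+\gamma\le y)=\exp(-e^{-y}),
\end{equation}
with Euler's constant $\gamma$. This Gumbel law is known from the theory of
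$1/f$ noise \cite{ADGR01}. It shows that $F$ has a negative quadratic
coefficient with probability
\begin{equation}
{\rm Prob}(a<0)=e^{-z},\qquad z=\exp(8\pi m^2/\la-\gamma).
\label{PROB}
\end{equation}
Integrating the distribution function gives
$\E\max(-a,0)=(\la/8\pi)E_1(z)$, where $E_1(z)=\int_z^\infty e^{-y}dy/y$.

Since $b\,\om<0$, the constraint implies $\la\om^2/6>-a$. Inserting this into
(\ref{MUW}), we obtain for every $j$
\begin{equation}
\mu^2\ge m^2+3\,\E\max(-a,0)=\frac\la{8\pi}\big[\gamma+\ln z+3E_1(z)\big].
\end{equation}
The bracket has derivative $(1-3e^{-z})/z$, so its minimum lies at $z=\ln3$.
There $\ln z=0.09405$ and $E_1(z)=0.18641$, and the bracket exceeds $1.2304$.
The result is
\begin{equation}
0<\frac{\la}{\mu^2}<20.43\qquad\text{for all }\la>0,\ m^2\text{ and }j .
\label{BOUND}
\end{equation}

\section{The Continuum Limit}

\subsection{General Remarks}

It remains to control $R$. We do so on the space of states with at most $N$
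particles, where $N$ is arbitrary but fixed. This is a TDA for the eigenvalue
problem only. The constraint has already been solved, and $H$ has been
normal-ordered, in the full Fock space. Constants may now depend on $N$, and
only terms (\ref{KER}) with $r,r'\le N$ matter. We put
\begin{equation}
\kappa=\frac1{2N+2},\qquad
D_\beta=\sum_{n>0}\frac{a_n^\dagger a_n}{n^{1+\beta}},\qquad D=D_0=2\pi V_2 .
\end{equation}

For $k\in\Delta_r(p)$ define the weight $\Pi(k)=\prod_ik_i^{-1+1/r}$ and the
vector $\psi_k=a_{k_1}\cdots a_{k_r}\psi$. To the operator (\ref{KER}) we assign
\begin{equation}
\eta(p)^2=\sum_{k\in\Delta_r(p)}\ \sum_{l\in\Delta_{r'}(p)}
|w(k,l)|^2\,\Pi(k)\Pi(l).
\end{equation}
The Cauchy-Schwarz inequality gives
\begin{equation}
|\bra\chi|O|\psi\ket|\le\sum_p\eta(p)
\Big(\sum_k\|\chi_k\|^2\prod_ik_i^{-1/r}\Big)^{1/2}
\Big(\sum_l\|\psi_l\|^2\prod_il_i^{-1/r'}\Big)^{1/2}.
\end{equation}
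Now $\prod_ik_i^{-1/r}\le r^{-1}\sum_i1/k_i$ and $p\ge k_i$. Moreover, summing
$\|\chi_k\|^2$ over all momenta except $k_i$ gives at most
$N^{r-1}\|a_{k_i}\chi\|^2$. If $\eta(p)\le\eta_0p^{-\beta}$ with $\beta\ge0$, it
follows that
\begin{equation}
|\bra\chi|O|\psi\ket|\le C\eta_0\,
\bra\chi|D_\beta|\chi\ket^{1/2}\bra\psi|D_\beta|\psi\ket^{1/2}.
\label{FORM}
\end{equation}

To estimate $\eta$, let $q=1+1/N$. Every $k_i$ occurs in $\Pi(k)^q$ with an
exponent larger than $-1$. Comparison with a Dirichlet integral therefore gives
$\sum_k\Pi(k)^q\le Cp^{(r-1)(1-q)}$. By H\"older's inequality,
\begin{equation}
\eta(p)^{2N+2}\le C\,p^{2-r-r'}\sum_{k,l}|w(k,l)|^{2N+2}.
\end{equation}
The sum has at most $p^{r+r'-2}$ terms. We need three cases.

(i) If $w$ is bounded, then $\eta\le C\sup|w|$.

(ii) If $w$ is bounded and vanishes unless $\min_ik_i\le p/\varrho$, with
$\varrho>1$, then at most $Cp^{r+r'-2}/\varrho$ terms contribute. Hence
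$\eta\le C\varrho^{-\kappa}$.

(iii) If $O$ is a remainder, then $\eta\le Cp^{-\kappa}$. To see this, consider
one set $S$ in (\ref{REM}). If it consists of all creation legs, or of all
annihilation legs, then $|p_S|=p$ and the claim is immediate. Otherwise $S$
separates two legs of the same type. When all other momenta are fixed, $p_S$
takes each value at most once. As $(2N+2)/3>1$, the sum over this last variable
converges, and the whole sum is at most $Cp^{r+r'-3}$.

Let $M_0^2=4\pi KH_0$, and let $y_i=n_i/K$ be the momentum fractions of the
particles. From (iii) and (\ref{FORM}) we obtain
\begin{equation}
\big|\bra\psi|M^2-M_0^2|\psi\ket\big|\le
CK^{-\kappa}\,\bra\psi|\textstyle\sum_iy_i^{-1-\kappa}|\psi\ket .
\label{LIM}
\end{equation}
In ordering W this holds at every coupling, and in ordering S at every order.
In the sense of (\ref{LIM}), the ZM enters the continuum theory through $\mu^2$
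and $v$ alone.

\subsection{The Mass Gap in the Tamm-Dancoff Approximation}

The right-hand side of (\ref{LIM}) is large for particles of very small
momentum, so eigenvalues need a further argument. Let $h$ and $h_0$ be the
restrictions of $H-\eps$ and $H_0$ to at most $N$ particles. Let $e_K(h)$ be the
lowest eigenvalue of $4\pi Kh$ in the sector $K$. We call $h$ \emph{stable} if
$h\ge\delta D$ for some $\delta>0$. We shall prove that if $h$ and $h_0$ are
both stable, then
\begin{equation}
\lim_{K\to\infty}\big[e_K(h)-e_K(h_0)\big]=0 .
\label{GAP}
\end{equation}

The one-particle trial state and (i) show that both eigenvalues lie between $0$
and $C$. By stability, the normalised ground state $\psi$ of $h$ obeys
$K\bra\psi|D|\psi\ket\le C$. Fix an integer $J$ and put $b_i=K^{1/2+i/(4J)}$ for
$i=0,\ldots,J$. Let $n_{\min}$ be the smallest occupied momentum, which commutes
with $D$. For some $i<J$, the component $\psi'$ of $\psi$ with
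$b_i<n_{\min}\le b_{i+1}$ satisfies $K\bra\psi'|D|\psi'\ket\le C/J$. Write
$\psi=\psi_-+\psi'+\psi_+$, where $n_{\min}\le b_i$ on $\psi_-$ and
$n_{\min}>b_{i+1}$ on $\psi_+$.

We go through the contributions to $4\pi K\bra\psi|h|\psi\ket$. Those containing
$\psi'$ are $O(J^{-1/2})$ by (i). The diagonal term of $\psi_-$ is
non-negative. In $\bra\psi_-|h|\psi_+\ket$, the spectators and the annihilated
particles all have momenta above $b_{i+1}$. So $p>b_{i+1}$, while one of the
created particles has momentum at most $b_i$. Case (ii) applies with
$\varrho=K^{1/(4J)}$, and this contribution tends to zero. On $\psi_+$ we have
$D_\kappa\le K^{-\kappa/2}D$, so by (iii) we may replace $h$ by $h_0$ there,
with an error $O(K^{-\kappa/2})$. Finally, $D\ge K^{-3/4}$ on $\psi_-+\psi'$,
which implies $\|\psi_+\|^2\ge1-CK^{-1/4}$. Altogether,
\begin{equation}
e_K(h)\ge e_K(h_0)-CJ^{-1/2}-o(1).
\end{equation}
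Letting first $K$ and then $J$ tend to infinity, and exchanging the roles of
$h$ and $h_0$, we obtain (\ref{GAP}).

In ordering W with $j=0$ and $m^2>0$, the bounds (\ref{SMALL}) and (\ref{TAY})
show that all kernels of $h-m^2D/4\pi$ and $h_0-m^2D/4\pi$ are $O(\la)$. By (i),
both operators are then stable if $\la/m^2$ is below a positive constant
depending on $N$. In this range (\ref{GAP}) holds without further assumptions.

\subsection{The Physical Mass to All Orders}

We return to ordering S with $j=0$. Fix an order $\ell$, and cut off the series
for $H-\eps$ and $H_0$ after $\la^\ell$. A term of order $\la^i$, $i\ge1$, has
at most $4i$ legs. If we choose $N=4\ell+1$, the TDA therefore leaves the
Rayleigh-Schr\"odinger series for the one-particle mass unchanged through order
$\ell$.

Both mass operators have the form $m^2KD$ plus a perturbation. By (i), the
perturbation has a form bound $C|\la|$ relative to $m^2KD$, uniformly in $K$.
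The operator $KD$ has the simple eigenvalue 1 on the one-particle state, and
its other eigenvalues are at least 4. On the circle $|\zeta-1|=1$ we thus have
$\|KD(KD-\zeta)^{-1}\|\le2$. The resolvent expansion converges there for complex
$\la$ in a disc that does not depend on $K$. In this disc each mass operator has
exactly one eigenvalue within a distance $m^2$ of $m^2$, and it is analytic in
$\la$ \cite{Kat76}.

For small real $\la$, both operators are stable and these eigenvalues are the
lowest ones. By (\ref{GAP}) their difference tends to zero on a real interval.
It is also uniformly bounded in the disc. By Vitali's theorem, all its Taylor
coefficients tend to zero.

Since $\ell$ was arbitrary, we have the following result. Order by order, and
with no truncation of Fock space, the one-particle mass with the ZM agrees as
$K\to\infty$ with that of the theory without ZM and with bare mass $\mu$. In the
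latter theory the squared mass is $\mu^2+O(\la^2)$. Comparing at equal bare mass
$m$ and using (\ref{SHIFTS}), we find, coefficient by coefficient,
\begin{equation}
\lim_{K\to\infty}\Big[M^2_{\text{with ZM}}-M^2_{\text{without ZM}}\Big]
=\frac{\zeta(3)}{384\pi^3}\,\frac{\la^3}{m^4}+O(\la^4).
\label{FINAL}
\end{equation}
The first two orders vanish, as found in \cite{HSWZ,PSH95}. The third does not.

\section{Discussion and Conclusion}

With Weyl ordering on the reduced phase space, the ZM problem of
$\phi^4_{1+1}$-theory has the exact solution (\ref{EXACT}). It is free of the
logarithmic cutoff dependence found in \cite{PSH95}, and it needs no Fock
ansatz. Its VEV has no singularity at $\la\simeq40m^2$ or anywhere else. The
effective potential of the ZM can become a double well, but the probability
(\ref{PROB}) for this rises smoothly with the coupling, and the fluctuating
cubic term selects either well equally often. The puzzle of a transition in
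finite volume, raised in \cite{HSWZ}, therefore does not occur in this
quantisation.

What the ZM does produce is the finite renormalisation (\ref{COUP}). This holds
exactly in ordering W and to all orders in ordering S. Equation (\ref{FINAL})
disproves the conjecture of \cite{HSWZ} for the very Hamiltonian considered
there. It also shows that the second-order ZM correction used in
\cite{CH09,JSV26} is not representative of the higher orders, which change the
continuum limit itself. In ordering W the change is large. By (\ref{BOUND}) the
effective coupling never reaches the values $22.64\pm0.17$ \cite{Var22} or
$23.53\pm0.26$ \cite{JSV26} at which the gap of $H_0$ is reported to close.

It is instructive to compare with equal-time quantisation. There the mass that
belongs in $H_0$ is, in perturbation theory,
$m^2+\frac\la2\bra\no{\phi^2}\ket$ \cite{Bur93}. In our normalisation its
leading shift is $7\zeta(3)\la^3/(3072\pi^3m^4)$ \cite{FKW20}. The third-order
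shifts for ordering S, the equal-time theory and ordering W thus stand in the
ratio $8:7:6$. The constrained ZM produces an effect of the right form and sign,
but neither ordering reproduces the covariant coefficient. Other discrepancies
between light-like compactification and the covariant theory are discussed in
\cite{HP99}.

Let us finally state the limits of these results. The non-perturbative solution
is for ordering W. For ordering S we have treated the full perturbation series,
but have not constructed a solution beyond it. The form estimate (\ref{LIM})
holds at all couplings in ordering W, whereas the convergence of the gap
requires stability, which we have proved only at weak coupling and fixed $N$.
The quoted critical couplings are numerical extrapolations, so (\ref{BOUND}) is
not a proof that the gap stays open. Lastly, (\ref{NOSSB}) concerns the Fock
vacuum in a light-like box. It does not conflict with the phase transition of
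the infinite-volume equal-time theory \cite{GJS75}, nor does it exclude an
instability in the sectors with $K>0$. If the Weyl-ordered theory describes that
transition at all, it must do so in those sectors.

\end{document}
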